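\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Proposition}[Lemma]{Proposition}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\e{\varepsilon}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\s{\mathfrak{s}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\fu{\mathfrak{u}}
\def\fsp{\mathfrak{sp}}
\def\spin{\mathfrak{spin}}
\def\gl{\mathfrak{gl}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Ric{\mathrm{Ric}}
\def\Sym{\mathrm{Sym}}
\def\sym{\mathrm{sym}}
\def\Cot{\mathrm{Cot}}
\def\tr{\mathrm{tr}}
\def\la{\langle}
\def\ra{\rangle}
\title{Gradients Commuting with the Standard Laplace Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
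\begin{abstract}
Semmelmann and Weingart calculated the commutator of the standard Laplace operator with a generalized gradient for metric connections with parallel skew--symmetric torsion, and gave a sufficient condition for it to vanish. We show that their formula holds exactly for the connections whose torsion is a Killing $3$--form. For parallel skew--symmetric torsion we then give a necessary and sufficient condition for the vanishing of the commutator, for every holonomy algebra and every generalized gradient. On an irreducible, not locally symmetric Einstein manifold of dimension at least five, the condition is that both representations involved have level at most two.

\medskip\noindent
\textit{MSC 2020:} 53C29; 53C25, 58J60.

\noindent
\textit{Keywords:} Laplace operator, generalized gradient, special holonomy.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
The standard Laplace operator $\Delta=\nabla^*\nabla+q(R)$ acts on every geometric vector bundle over a Riemannian manifold $M$. It contains the Laplacians of Hodge and Lichnerowicz as special cases. A first order operator commuting with $\Delta$ maps eigenspaces to eigenspaces, so it is important to know which generalized gradients $D$ have this property.

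For a metric connection $\bar\nabla$ with parallel skew--symmetric torsion, Semmelmann and Weingart \cite[Theorem 3.1]{SW} proved
\begin{equation}\label{sw}
 [\,\Delta,\,D\,]\;=\;-\,\sigma\big(\,q(\bar\nabla R)-\delta R\,\big)\ ,
\end{equation}
where $\sigma$ is the symbol of $D:\Gamma(VM)\to\Gamma(\tilde VM)$. They concluded that $D$ commutes with $\Delta$ if the representation containing $\bar\nabla R$ has no summand in common with $\Hom(V,\tilde V)$. They verified commutation for the gradients between form bundles in several special geometries, among them eight of the ten gradients on a generic form bundle over a quaternion--K\"ahler manifold. Earlier results of this kind are due to Lichnerowicz \cite{lich} for tensors of low rank and to Homma \cite{homma} for the Rarita--Schwinger operator, and a recent application is \cite{HS}. These results give sufficient conditions. We know of no earlier determination of the gradients which do commute.

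We first remove the hypothesis on the torsion. The commutator formula for an arbitrary metric connection shows that (\ref{sw}) holds for all $D$ if and only if the torsion is a Killing $3$--form.

Our main result decides when (\ref{sw}) vanishes, in the whole setting of \cite{SW}. The tensor $\bar\nabla R$ splits into irreducible components. Each of them either never contributes to the commutator or is \emph{visible} to $D$, and
\begin{equation}\label{main}
 [\,\Delta,\,D\,]=0\quad\Longleftrightarrow\quad
 \text{all components of $\bar\nabla R$ visible to $D$ vanish.}
\end{equation}
We determine the visible components explicitly for all holonomy algebras and all highest weights. For the components without Ricci contraction the answer is uniform: they are invisible exactly when $V$ and $\tilde V$ have level at most two. For irreducible holonomy we also show that changing the zero order term of $\Delta$ removes the obstruction coming from the scalar curvature and no other. For non--parallel Killing torsion we decide when $\Delta$ commutes with all gradients, but we do not classify the individual ones.

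The algebraic condition behind the level criterion is familiar from the fusion rules of conformal field theory \cite{GW}, \cite{beauville}; we give a direct proof of the case we need. For the remaining components we combine conformal weights \cite{gauduchon} with the restriction to the stabilizer of a vector, as is customary in the study of Stein--Weiss operators \cite{branson}.

\medskip\noindent
The second section collects the classical results we use. The third section contains the commutator formula for arbitrary metric connections. In the fourth section we prove (\ref{main}) and determine the visible components, and the fifth section applies the result to special holonomy, symmetric tensors and spinors.

\section{Preliminaries}
\subsection{Geometric Vector Bundles and Generalized Gradients}
Let $\bar\nabla$ be a metric connection with torsion $\tau$ and curvature $R$ on a connected Riemannian manifold $M$ of dimension $n$. We write $T$ for a tangent space and $e_1,\dots,e_n$ for an orthonormal basis. In subscripts we abbreviate $e_j$ to $j$. The identification $\Lambda^2T=\so\,T$ is given by $(x\wedge y)z=\la x,z\ra y-\la y,z\ra x$, so that $\la A,x\wedge y\ra=\la Ax,y\ra$.

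Fix a parallel bundle of subalgebras $\g\subset\so\,T$ containing the values of $R$, for example the holonomy algebra bundle. As in \cite{SW}, a \emph{geometric vector bundle} $VM$ is a vector bundle with a connection $\nabla$ and a parallel representation of $\g$ through which $R$ acts as the curvature of $\nabla$. We take the fibre $V$ to be a complex unitary representation. A \emph{generalized gradient} is an operator $D=\sum_j\sigma_j\nabla_j$ from $VM$ to $\tilde VM$ whose symbol $x\mapsto\sigma_x\in\Hom(V,\tilde V)$ is parallel and equivariant:
\begin{equation}\label{equiv}
 A\,\sigma_x-\sigma_x\,A\;=\;\sigma_{Ax}\qquad(A\in\g)\ .
\end{equation}
We write $R=\sum A\otimes B\in\Lambda^2T\otimes\g$, meaning $R_{x,y}=\sum\la Ax,y\ra B$, and similarly $\bar\nabla R=\sum x\otimes A\otimes B$. If $A'$ denotes the orthogonal projection of $A$ to $\g$, then
$$
 \Delta\;=\;-\sum\nolimits_j\nabla^2_{j,j}+q(R)\ ,\qquad q(R)\;=\;\sum A'B\ .
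$$

\subsection{Covariant Derivatives of Curvature Tensors}
Let $\cC(\g)\subset T\otimes\Sym^2\g$ be the space of tensors $R'$ satisfying both Bianchi identities. That is, the cyclic sums of $R'_u(x,y)z$ and of $R'_x(y,z)$ over $x,y,z$ vanish. We include the proof of the following known fact.

\begin{Lemma}[Bianchi Identities]\label{bianchi}
If $\tau$ is a parallel $3$--form, then $\bar\nabla R\in\cC(\g)$.
\end{Lemma}
\proof
By \cite[Section 2.3]{SW} the tensor $R$ lies in $\Sym^2\g$ and its cyclic sum is a parallel $4$--form. Differentiation gives the first identity. The cyclic sum of $(\bar\nabla_xR)_{y,z}$ equals that of $-R_{\tau(x,y),z}$. By the symmetry of $R$ its scalar product with a bivector $A$ is the cyclic sum of $\tau(x,y,R(A)z)$. This vanishes, because the curvature annihilates the parallel form $\tau$.
\qed

\medskip\noindent
The Ricci contraction of $R'$ is $r_x(y,z)=\sum_j\la R'_x(y,e_j)e_j,z\ra$; for $R'=\bar\nabla R$ it equals $\bar\nabla\Ric$. We use Berger's algebraic classification \cite{berger}, \cite{alek} and the known structure of $\cC(\h)$ (see \cite{salamon}, \cite{strichartz}, \cite{galaev}, \cite[Section 4]{SW}) in the following form.

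\begin{Proposition}[Berger's List]\label{list}
Let $0\neq\h\subset\so\,T$ be irreducible and spanned by the values of the elements of $\cC(\h)$. Then $\h$ and the orthogonal decomposition of $\cC(\h)$ are among
$$
\begin{array}{ll}
 \so(n),\ n\geq3: & \cC_W\oplus\cC_\sym\oplus\cC_\Cot\oplus\cC_\kappa\\
 \fu(m): & \cC_W\oplus\cC_\Ric\oplus\cC_\kappa\\
 \su(m),\ \fsp(m),\ \g_2,\ \spin(7):\quad & \cC_W\ .
\end{array}
$$
Here $\cC_W$ is the kernel of $r$. The components in $\cC_\kappa\cong T$, $\cC_\sym$, $\cC_\Cot$ and $\cC_\Ric$ correspond respectively to $\tr\,r_x$ and to the trace--free parts of $r_x(x,x)$, of $r_x(y,z)-r_y(x,z)$ and of $r$.

For $\so(3)$ and $\fu(1)$ we have $\cC_W=0$, and for $\fu(1)$ also $\cC_\Ric=0$. For $\so(4)=\s_+\oplus\s_-$ both $\cC_W$ and $\cC_\Cot$ split into halves $\cC^\pm_W$ and $\cC^\pm_\Cot$. The resulting summands are non--trivial, irreducible over $\R$ and pairwise non--isomorphic.

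The complexification of $\cC_W\neq0$ is a Cartan product. It is generated by the tensors $t\otimes X\otimes X$, where $X$ is a highest root vector of the simple ideal $\s$ of $\h$ and $t$ runs through the highest weight vectors of $T_\C$. The same holds for $\cC_W^\pm$ with $\s=\s_\pm$.
\end{Proposition}

\noindent
The algebra $\fsp(m)\oplus\fsp(1)$, $m\geq2$, is absent because it has the same space $\cC$ as $\fsp(m)$.

\begin{Lemma}[Splitting]\label{split}
For any $\g\subset\so\,T$ let $\h$ be the ideal spanned by the values of the elements of $\cC(\g)$. Then $T=T_0\oplus\bigoplus_\alpha T_\alpha$ and $\h=\bigoplus_\alpha\h_\alpha$, where each $\h_\alpha\subset\so\,T_\alpha$ belongs to Berger's list, and $\cC(\g)=\bigoplus_\alpha\cC(\h_\alpha)$.
\end{Lemma}
\proof
Decompose $T$ orthogonally into its $\h$--trivial part $T_0$ and non--trivial irreducible summands $T_\alpha$, and put $\h_\alpha=\h\cap\so\,T_\alpha$. Let $R'\in\cC(\g)$. Since $R'_x\in\Sym^2\h$ and $\h\subset\bigoplus\Lambda^2T_\alpha$, the value $R'_x(y,z)$ vanishes if $y\in T_0$ or if $y,z$ lie in different summands. For $y,z\in T_\alpha$ and $u\perp T_\alpha$ the Bianchi identities now give $R'_x(y,z)u=0$ and $R'_u(y,z)=0$. Hence $R'\in\bigoplus\cC(\h_\alpha)$. Thus $\h=\bigoplus\h_\alpha$, and each $\h_\alpha$ satisfies the hypothesis of Proposition \ref{list}.
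\qed

\medskip\noindent
We call the irreducible summands of the spaces $\cC(\h_\alpha)$ the \emph{components} of $\cC(\g)$.

\subsection{Branching Rules}
Let $V_\lambda$ be the irreducible representation of $\so(n)$ with highest weight $\lambda=\sum_{j\leq m}\lambda_j\e_j$, where $m=\lfloor n/2\rfloor$ and $n\geq3$. Put $e=e_n$. Under the stabilizer $\so(n-1)$ of $e$ the space $V_\lambda$ splits without multiplicities into the \emph{types} $\nu$ with $\lambda_j-\nu_j\in\mathbb Z$ and
$$
 \lambda_j\geq\nu_j\geq|\lambda_{j+1}|\quad(j<m)\ ,\qquad
 |\nu_m|\leq\lambda_m\quad(\text{$n$ odd})\ .
$$
The space $T\otimes V_\lambda$ is the multiplicity free sum of the $V_\mu$ with $\mu=\lambda\pm\e_i$ dominant, together with $V_\lambda$ if $n$ is odd and $\lambda_m>0$. For $\fu(m)$ write $T_\C=E\oplus E^*$ and let $e$ be the last vector of a unitary basis of $E$. The types of $V_\lambda$ under $\fu(m-1)$ are given by $\lambda_j\geq\nu_j\geq\lambda_{j+1}$, and $E\otimes V_\lambda$ is the sum of the $V_{\lambda+\e_i}$.

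From the Gelfand--Tsetlin formulas \cite[Section 18.1]{VK} we need only the position of the non--zero matrix entries. For $\so(N)$, the entry of $e_N\wedge e_{N-1}$ between two distinct patterns is non--zero exactly if they differ by $\pm1$ in a single entry of row $N-1$. A diagonal entry is non--zero exactly if $N$ is even and the last entries of the rows $N$ and $N-2$ are non--zero. For $\gl(N)$, the matrix unit $E_{N-1,N}$ has non--zero entries exactly from a pattern to the patterns obtained by raising one entry of row $N-1$ by one.

\begin{Lemma}[Non--Vanishing of Blocks]\label{gt}
\hfill
\begin{enumerate}
\item[(a)] Let $\sigma\neq0$ be a symbol from $V_\lambda$ to $V_\mu$ for $\so(n)$, or for $\fu(m)$ with $\mu=\lambda+\e_i$. Then $\sigma_e$ is non--zero on every type $\nu$ common to $V_\lambda$ and $V_\mu$. The only exception is $\lambda=\mu$ and $\nu_m=0$, where it is zero.
\item[(b)] For $\so(n)$ the block of $v\mapsto e\wedge v$ between two types $\nu,\nu'$ of $V_\lambda$ is non--zero exactly if $\nu'=\nu\pm\e_j$, or if $\nu'=\nu$, $n$ is even and $\lambda_m\neq0$.
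\end{enumerate}
\end{Lemma}
\proof
Part (b) is the case $N=n$ of the statement above. For (a) choose an irreducible representation of $\so(n+1)$ containing $V_\lambda$ and $V_\mu$; if $\lambda=\mu$, choose the last entry of its highest weight non--zero. The block of $x\mapsto e_{n+1}\wedge x$ from $V_\lambda$ to $V_\mu$ is equivariant and non--zero, hence a multiple of $\sigma$. Now use the case $N=n+1$. For $\fu(m)$ argue in the same way with $\gl(m+1)$.
\qed

\section{The Commutator Formula}
\noindent
We follow the calculation of \cite{SW}, keeping the terms which cancel there.

\begin{Theorem}[Commutator Formula]\label{formula}
For every metric connection $\bar\nabla$ and every generalized gradient $D$ we have
\begin{align*}
 [\Delta,D]\;=\;&-\sum_{j,l}\sigma_j\Big(\nabla^2_{\tau(e_j,e_l),e_l}+\nabla^2_{e_l,\tau(e_j,e_l)}+\nabla_{(\bar\nabla_l\tau)(e_j,e_l)}\Big)\\
 &+\sum_l\Gamma_{e_l}\nabla_l\;-\;\sum_{\bar\nabla R}\big(\sigma_xA'B+\sigma_{Ax}B\big)\ ,
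\end{align*}
where $\Gamma_y=\sum_R\big(\sigma_{(A'-A)By}+\sigma_{By}A'+\sigma_{(A'-2A)y}B\big)$.
\end{Theorem}
\proof
Apply the Ricci identity $\nabla^2_{x,y}-\nabla^2_{y,x}=R_{x,y}-\nabla_{\tau(x,y)}$ to the derivative of a section, and add the derivative of the same identity. This gives
\begin{align*}
 \nabla^3_{x,y,y}-\nabla^3_{y,y,x}\;=\;&2R_{x,y}\nabla_y-\nabla_{R_{x,y}y}-(\bar\nabla_yR)_{y,x}\\
 &-\nabla^2_{\tau(x,y),y}-\nabla^2_{y,\tau(x,y)}-\nabla_{(\bar\nabla_y\tau)(x,y)}\ .
\end{align*}
The commutator of $-\sum\nabla^2_{l,l}$ with $D$ is $\sum_{j,l}\sigma_j(\nabla^3_{j,l,l}-\nabla^3_{l,l,j})$. The torsion terms above give the first line of the formula. The three curvature terms give
$$
 -\sum_l\sum_R\big(2\sigma_{Ae_l}B+\sigma_{ABe_l}\big)\nabla_l\;-\;\sum_{\bar\nabla R}\sigma_{Ax}B\ .
$$
On the other hand (\ref{equiv}) implies
$$
 [q(R),D]\;=\;\sum_l\sum_R\big(\sigma_{A'Be_l}+\sigma_{Be_l}A'+\sigma_{A'e_l}B\big)\nabla_l\;-\;\sum_{\bar\nabla R}\sigma_xA'B\ .
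$$
Adding these contributions proves the formula.
\qed

\medskip\noindent
A skew--symmetric torsion $\tau$ is a Killing $3$--form if and only if $\bar\nabla\tau$ is a $4$--form. By a result of Ivanov \cite[3.4]{ivanov} this is in turn equivalent to $R\in\Sym^2\Lambda^2T$. Define
$$
 \cE:\;T\otimes\Sym^2\g\longrightarrow\Hom(V,\tilde V)\ ,\qquad
 \sum x\otimes A\otimes B\longmapsto\sum A\,\sigma_x\,B\ .
$$
By (\ref{equiv}), the right hand side of (\ref{sw}) equals $-\cE(\bar\nabla R)$.

\begin{Corollary}[Range of Validity]\label{range}
For a metric connection the following are equivalent:
\begin{enumerate}
\item $[\Delta,D]$ has order zero for all generalized gradients $D$.
\item $[\Delta,\nabla]$ has order zero on $p$--tensors for one $p\geq1$.
\item The torsion is a Killing $3$--form.
\end{enumerate}
In this case $[\Delta,D]=-\cE(\bar\nabla R)$. Moreover $\Delta$ commutes with all generalized gradients if and only if (3) holds and $\bar\nabla R=0$.
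\end{Corollary}
\proof
Assume (3). The second order terms in Theorem \ref{formula} cancel, since $\tau(e_j,\cdot)$ is skew. The trace of the $4$--form $\bar\nabla\tau$ vanishes. Finally $R\in\Sym^2\g$ gives $A'=A$ and $\Gamma=0$. This proves (1) and the formula, and (1) implies (2).

Assume (2), where $\sigma_xv=x\otimes v$. The second order symbol gives $\la\tau(x,\xi),\xi\ra=0$, so $\tau$ is a $3$--form and the second order terms cancel. The first order symbol takes values in $T\otimes(\R\,\mathrm{id}\oplus\g)$, because $\g$ acts faithfully by trace--free endomorphisms. Its part in $T\otimes\g$ gives
$$
 \sum\nolimits_R\big(B\otimes A'+(A'-2A)\otimes B\big)\;=\;0\ .
$$
Projecting the first factor to $\g^\perp$ shows $R\in\g\otimes\g$. The equation then says that $R$ is symmetric, which is (3).

For $D=\nabla$ on $2$--tensors, $\cE(\bar\nabla R)$ lies in $T\otimes\End\,T\otimes\End\,T$. Its projection to the skew endomorphisms in both factors is $2\bar\nabla R$. This proves the last statement.
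\qed

\medskip\noindent
Killing torsion need not be parallel. Examples are the contraction of the volume form of $\R^4$ with the position vector, and the flat connections with skew torsion on $S^7$ (see \cite{AF}).

\section{The Vanishing Criterion}
\subsection{Visible Components}
From now on $\tau$ is a parallel $3$--form, possibly zero. The vanishing of $\cE(\bar\nabla R)$ can be tested on each pair of irreducible summands of the fibres, so we assume that $V$ and $\tilde V$ are irreducible.

\begin{Definition}[Visibility]
A submodule of $\cC(\g)$ is invisible to $D$ if $\cE$ vanishes on it, and visible otherwise.
\end{Definition}

\begin{Theorem}[Vanishing Criterion]\label{criterion}
The commutator $[\Delta,D]$ vanishes at a point if and only if all visible components of $\bar\nabla R$ vanish at this point. If $\sigma$ vanishes on $T_\alpha$, then $\cC(\h_\alpha)$ is invisible. Otherwise its visible components depend only on the highest weights of $V$ and $\tilde V$ under $\h_\alpha$, and they are given by Theorems \ref{level}, \ref{generic} and \ref{kaehler}.
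\end{Theorem}
\proof
By Lemma \ref{bianchi} we have $\bar\nabla R\in\cC(\g)$. By Proposition \ref{list} and Lemma \ref{split}, the components of $\cC(\g)$ are pairwise non--isomorphic irreducible real $\h$--modules. The equivariant map $\cE$ is therefore injective on the sum of the visible ones. This proves the first statement, and the second is clear.

Since $\h_\alpha$ is an ideal of $\g$, both $V$ and $\tilde V$ are isotypical under $\h_\alpha$. So $\sigma|_{T_\alpha}$ is a matrix of symbols between two fixed irreducible representations of $\h_\alpha$, and a component is invisible exactly if it is invisible to each entry. The three theorems below give the same answer for all non--zero entries.
\qed

\medskip\noindent
In the next three subsections $\g=\h$ belongs to Berger's list and $\sigma\neq0$. Irreducibility gives $\bigcap_x\ker\sigma_x=0$ and $\sum_x\mathrm{im}\,\sigma_x=\tilde V$. Replacing $\sigma$ by its adjoint replaces $\cE(R')$ by its adjoint, and so does not affect visibility.

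\subsection{The Level}
Let $\h\neq\so(3)$, let $\s$ be a simple ideal of $\h$, and let $X,H\in\s_\C$ be the root vector and the coroot of its highest root. The \emph{level} of a representation is the largest eigenvalue of $H$ on it. Let $\ell$ be the larger of the levels of $V$ and $\tilde V$; for $\so(4)$ there are two such numbers $\ell_\pm$.

In all cases of Berger's list, every irreducible $\s$--summand of $T_\C$ has level one. Let $T^1\subset T_\C$ be the eigenspace of $H$ for the eigenvalue $1$. It generates $T_\C$, and $H$ has only the eigenvalues $0,\pm1$ there. The Poincar\'e--Birkhoff--Witt theorem therefore gives $T_\C=T^1+\s_\C T^1$.

\begin{Lemma}[Level Lemma]\label{ll}
Let $k\geq1$. Then $\sigma_tX^k=0$ for all $t\in T^1$ if and only if $\ell\leq k$.
\end{Lemma}
\proof
The map $\sigma_tX^k$ raises the eigenvalues of $H$ by $2k+1$, so it vanishes if $\ell\leq k$.

Conversely assume that it vanishes. Since $Xt=0$, we also have $X^k\sigma_t=0$. We have $(\mathrm{ad}\,X)^2\s_\C=\C X$. So for $A\in\s_\C$ the expansion
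$$
 AX^{k+1}\;=\;X^{k+1}A+(k+1)X^k[A,X]+\tbinom{k+1}2X^{k-1}[[A,X],X]
$$
shows that $AX^{k+1}$ has the left factor $X^k$ in the enveloping algebra. Likewise $X^{k+1}A$ has the right factor $X^k$. From $\sigma_{At}=A\sigma_t-\sigma_tA$ we get $\sigma_{At}X^{k+1}=0$ and $X^{k+1}\sigma_{At}=0$. Hence $\sigma_xX^{k+1}=0=X^{k+1}\sigma_x$ for all $x\in T_\C$. By irreducibility $X^{k+1}$ vanishes on $V$ and on $\tilde V$, that is, $\ell\leq k$.
\qed

\begin{Theorem}[Level Criterion]\label{level}
The component $\cC_W\neq0$ is invisible if and only if $\ell\leq2$. For $\so(4)$, the component $\cC_W^\pm$ is invisible if and only if $\ell_\pm\leq2$.
\end{Theorem}
\proof
The space $T^1$ is generated by the highest weight vectors under the centralizer of $H$, and this centralizer preserves $\C X$. So the tensors $t\otimes X\otimes X$ with $t\in T^1$ lie in the complexified component and generate it. Their images under $\cE$ are $X\sigma_tX=\sigma_tX^2$. Apply Lemma \ref{ll} with $k=2$.
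\qed

\subsection{Generic Holonomy}
Let $\h=\so(n)$, $V=V_\lambda$ and $\tilde V=V_\mu$. Passing to the adjoint and reversing the orientation if necessary, we arrive at one of three cases:
\begin{enumerate}
\item[(I)] $\mu=\lambda+\e_i$ and $\lambda_m\geq0$;
\item[(II)] $n=2m$, $\mu=\lambda+\e_m$ and $\lambda_m=-\frac12$;
\item[(III)] $n=2m+1$, $\mu=\lambda$ and $\lambda_m>0$.
\end{enumerate}
The Casimir operator acts on $V_\lambda$ by $c_\lambda=\sum\lambda_j(\lambda_j+n-2j)$. Put
$$
 \hat w=\tfrac12(c_\mu-c_\lambda)\ ,\qquad w=\hat w-\tfrac{n-1}2\ .
$$
In case (I) we have $\hat w=\lambda_i+\frac{n+1}2-i>0$, and otherwise $\hat w=0$.

We call $(\lambda,\mu)$ a \emph{stair of height $k$} if $\mu=\lambda+\e_i$, with $\lambda_j=k+1$ for $j<i$ and $\lambda_j=k$ for $j\geq i$. The stairs of height $0$ give the exterior derivative, and the stair of height $-\frac12$ gives the Dirac operator in even dimensions. For $n=4$ we also write $V=\Sym^aH_+\otimes\Sym^bH_-$ and $\tilde V=\Sym^{\tilde a}H_+\otimes\Sym^{\tilde b}H_-$, so that $\ell_+=\max(a,\tilde a)$ and $\ell_-=\max(b,\tilde b)$.

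\begin{Theorem}[Ricci Components for Generic Holonomy]\label{generic}
\hfill
\begin{enumerate}
\item $\cC_\kappa$ is invisible if and only if $c_\lambda+w(w+n)=0$.
\item $\cC_\sym$ is invisible if and only if $(\lambda,\mu)$ is a stair, of height at most $\frac12$ if $n$ is odd, or $\lambda=\mu=(k,\dots,k)$ with $k\leq1$.
\item $\cC_\Cot$ is invisible if and only if $(\lambda,\mu)$ is a stair of height $0$ or $-\frac12$, or $\lambda=\mu=(k,\dots,k)$ with arbitrary $k$.
\item For $n=4$ the half $\cC_\Cot^+\cong\Sym^3H_+\otimes H_-$ is invisible if and only if $\ell_+=1$ or
$$3(\tilde a-a)(2\ell_++1)+5(\tilde b-b)(2\ell_-+1)=0\ .$$
For $\cC_\Cot^-$ exchange the two factors.
\end{enumerate}
\end{Theorem}
\proof
Let $L_{xy}$ denote the action of $x\wedge y$. Commuting the Casimir operator $-\sum_{j<l}L_{jl}^2$ with $\sigma_x$ gives the conformal weight identities
\begin{equation}\label{cw}
 \sum\nolimits_j\sigma_jL_{jx}=w\,\sigma_x\ ,\qquad\sum\nolimits_jL_{jx}\sigma_j=(w+n-1)\,\sigma_x\ .
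\end{equation}
Write $\cE=\la\hat R,\cdot\,\ra$ on $\cC(\h)$ with $\hat R\in\cC(\h)\otimes\Hom(V,\tilde V)$. A component is invisible exactly if the corresponding component of $\hat R$ vanishes. Since $x\otimes(x\wedge y)\otimes(x\wedge y)$ lies in $\cC(\h)$, we have
$$
 p(x,y)\;:=\;\la\hat R_x(x,y)x,y\ra\;=\;L_{xy}\,\sigma_x\,L_{xy}\ .
$$
Let $r$ be the Ricci contraction of $\hat R$. The Bianchi identities give
$$
 \sum\nolimits_j\partial_{y_j}^2p=-2r_x(x,x)\ ,\qquad\sum\nolimits_j\partial_{x_j}\partial_{y_j}p=4r_x(x,y)-2r_y(x,x)\ .
$$
Evaluating the left hand sides with (\ref{cw}) and the abbreviation $G=\sum_j(L_{xj}\sigma_xL_{yj}+L_{yj}\sigma_xL_{xj})$, we find
\begin{align}
 r_x(x,x)&=-\sum\nolimits_jL_{xj}\sigma_xL_{xj}\ ,\label{cubic}\\
 4r_x(x,y)-2r_y(x,x)&=-(w+n-1)\sigma_xL_{xy}-wL_{xy}\sigma_x-G\ .\notag
\end{align}
The derivative of (\ref{cubic}) in the direction $y$ is $2r_x(x,y)+r_y(x,x)$. Hence $Y(x,y):=8\big(r_y(x,x)-r_x(x,y)\big)$ is given by
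\begin{equation}\label{cotton}
 Y(x,y)=3(w+n-1)\sigma_xL_{xy}+3wL_{xy}\sigma_x+G-2\sum\nolimits_jL_{xj}\sigma_yL_{xj}\ .
\end{equation}

\medskip\noindent
\emph{Proof of (1).} Apply $\sum\partial_{x_l}^2$ to (\ref{cubic}). The contracted Bianchi identity and (\ref{cw}) give
\begin{align*}
 4\,\tr\,r_x&=-2\sum\nolimits_{j,l}\big(L_{lj}\sigma_lL_{xj}+L_{xj}\sigma_lL_{lj}+L_{lj}\sigma_xL_{lj}\big)\\
 &=4\big(w(w+n-1)+c_\lambda+w\big)\sigma_x\ .
\end{align*}

\medskip\noindent
\emph{Proof of (2).} The trace--free part of $r_x(x,x)$ vanishes exactly if $r_x(x,x)=|x|^2\phi_x$ for a linear map $\phi$. Such a $\phi$ is equivariant, hence a multiple of $\sigma$. By equivariance the condition says that $r_e(e,e)$ is a constant multiple of $\sigma_e$.

Let $K_\nu=\sum\nu_j(\nu_j+n-1-2j)$ be the Casimir eigenvalue of $\so(n-1)$ on the type $\nu$. On this type $\sum_jL_{ej}^2=K_\nu-c_\lambda$, so (\ref{cubic}) reads
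$$
 r_e(e,e)\;=\;(c_\lambda+w-K_\nu)\,\sigma_e\ .
$$
Thus $\cC_\sym$ is invisible exactly if $K$ is constant on the set $\cB$ of types on which $\sigma_e\neq0$. By Lemma \ref{gt}, $\cB$ is the product set given by $|\mu_{j+1}|\leq\nu_j\leq\lambda_j$ for $j<m$ and, for odd $n$, by $|\nu_m|\leq\lambda_m$. In case (III) the value $\nu_m=0$ is omitted. Since $K_\nu$ is strictly increasing in each $|\nu_j|$, it is constant exactly if each $|\nu_j|$ takes a single value. This is the list in (2).

\medskip\noindent
\emph{Proof of (3).} The component $\cC_\Cot$ is invisible exactly if $Y(x,y)$ is a multiple of $|x|^2\sigma_y-\la x,y\ra\sigma_x$. As $Y(x,x)=0$, this means that $Y(e,v)$ is a constant multiple of $\sigma_v$ for $v\perp e$.

Put $S=\sigma_e$ and $P_v=L_{ev}$, so that $\sigma_v=P_vS-SP_v$. Consider the block from a type $\nu$ of $V$ to a type $\nu'$ of $\tilde V$, and put
$$
 \hat u=\tfrac12(K_{\nu'}-K_\nu)\ ,\qquad u=\hat u-\tfrac{n-2}2\ .
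$$
On this block each of the maps $v\mapsto\sigma_v$, $SP_v$, $P_vS$ satisfies (\ref{cw}) for $\so(n-1)$, with $u$ in place of $w$. Comparison with (\ref{cw}) for $\so(n)$ gives
\begin{equation}\label{blocks}
 SP_v=(w-u)\,\sigma_v\ ,\qquad P_vS=(w-u+1)\,\sigma_v\ .
\end{equation}
For $(x,y)=(e,v)$ we further have
$$
 G=-uP_vS-(u+n-2)SP_v\ ,\qquad\sum\nolimits_jP_j\sigma_vP_j=(K_\nu-c_\lambda)\sigma_v-SP_v\ .
$$
Substitution in (\ref{cotton}) gives, on this block,
$$
 Y(e,v)=2\big(u^2-(4w+n+1)u-K_\nu+3w^2+(n+2)w+c_\lambda\big)\sigma_v\ .
$$
Up to a constant independent of the block, the bracket equals
$$
 \Phi(\nu,\nu')\;=\;\hat u^2-4\hat u\hat w-\tfrac12(K_\nu+K_{\nu'})\ .
$$
So $\cC_\Cot$ is invisible exactly if $\Phi$ is constant on the non--zero blocks of $v\mapsto\sigma_v$. By (\ref{blocks}) these are the pairs $(\nu,\nu')$ such that $\nu'\in\cB$ and the pair satisfies Lemma \ref{gt}(b) in $V_\lambda$, or $\nu\in\cB$ and the pair satisfies it in $V_\mu$.

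\emph{Case (I).} Suppose that $\Phi$ is constant. For neighbours $\nu,\nu'\in\cB$ both blocks $(\nu,\nu')$ and $(\nu',\nu)$ are non--zero, and their values of $\Phi$ differ by $8\hat u\hat w$. Since $\hat w>0$, we get $\hat u=0$. Thus $K$ is constant on $\cB$, and by the proof of (2) we have a stair of some height $k\geq0$.

Suppose that $k>0$, so that $\hat w>\frac12$, and let $\nu\in\cB$ be given by $\nu_j=\lambda_j$. For even $n$ the block $(\nu,\nu)$ is non--zero. For odd $n$ we have $k=\frac12$, and the block $(\nu,\nu-\e_m)$ is non--zero. In both cases $\hat u=0$ and $\Phi=-K_\nu$. If $\nu$ has an $i$--th entry, then $(\nu,\nu+\e_i)$ is a non--zero block with $\hat u=\hat w-\frac12$. Otherwise $n=2m$ and $i=m$, and $(\nu-\e_{m-1},\nu)$ is a non--zero block with $\hat u=\hat w+\frac12$. Either block has
$$
 \Phi\;=\;-K_\nu-3\big(\hat w^2-\tfrac14\big)\;\neq\;-K_\nu\ ,
$$
a contradiction. Hence $k=0$. Conversely, for $k=0$ the symbol is the wedge product followed by a projection. On forms $L_{xy}\circ(x\wedge)\circ L_{xy}=0$, so $p=0$ and $Y=0$.

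\emph{Case (II).} For every $\nu\in\cB$ the block $(\nu,\nu)$ is non--zero, with $\Phi=-K_\nu$. If $\Phi$ is constant, we therefore have the stair of height $-\frac12$. Conversely, this stair has only one block.

\emph{Case (III).} All blocks $(\nu,\nu\pm\e_m)$ between types of $V_\lambda$ are non--zero, and on them
$$
 \Phi\;=\;-\tfrac14-\sum\nolimits_{j<m}\nu_j(\nu_j+n-1-2j)\ .
$$
This is constant exactly if $\lambda_1=\dots=\lambda_m$, and then there are no other non--zero blocks.

\medskip\noindent
\emph{Proof of (4).} Choose a basis $x,y,x',y'$ of $T_\C$ with $\la x,x'\ra=\la y,y'\ra=1$ and all other products zero, such that $X=L_{xy}$ belongs to $\s_+$. Then $x\otimes(x\wedge y)$ generates the summand $\Sym^3H_+\otimes H_-$ of $T\otimes\Lambda^2T$. So $\cC^+_\Cot$ is invisible exactly if $Y(x,y)=0$.

The elements $h=L_{xx'}-L_{yy'}$, $Z=L_{xy'}$ and $Z'=L_{yx'}$ span $(\s_-)_\C$, and $X$ commutes with them and with $\sigma_x,\sigma_y$. Expanding the sums in (\ref{cotton}) in this basis gives
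$$
 Y(x,y)=6\hat w\,\sigma_xX-\big(h\sigma_x+\sigma_xh+2Z\sigma_y+2\sigma_yZ\big)X\ .
$$
Split $\hat w=\hat w_++\hat w_-$ according to the Casimir operators of $\s_\pm$. Then $4\hat w_+=(\tilde a-a)(2\ell_++1)$ and $4\hat w_-=(\tilde b-b)(2\ell_-+1)$. The Casimir operator of $\s_-$ is $\frac12h^2+ZZ'+Z'Z$, and $hx=-x$, $Zx=0$, $Z'x=-y$. Its commutator with $\sigma_x$ shows that the bracket above equals $-4\hat w_-\sigma_x$. Hence
$$
 Y(x,y)\;=\;(6\hat w_++10\hat w_-)\,\sigma_xX\ .
$$
The space $T^1$ is spanned by $x$ and $Z'x$. By Lemma \ref{ll} we therefore have $\sigma_xX=0$ exactly if $\ell_+=1$.
\qed

\subsection{K\"ahler Holonomy}
Let $\h=\fu(m)$. Passing to the adjoint if necessary, we may assume $\mu=\lambda+\e_i$, so that $\sigma$ vanishes on $E^*$. The $\lambda_j$ are real numbers with integral differences. Put
$$
 s=\sum\lambda_j\ ,\qquad c_\lambda=\sum\lambda_j(\lambda_j+m+1-2j)\ ,\qquad w=\lambda_i+1-i\ ,
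$$
and let $J$ be the set of indices $j<m$ with $\lambda_j>\mu_{j+1}$.

\begin{Theorem}[Ricci Components for K\"ahler Holonomy]\label{kaehler}
\hfill
\begin{enumerate}
\item $\cC_\kappa$ is invisible if and only if
$$c_\lambda+w(w+m+1)+(s+w)(s+w+m+1)=0\ .$$
\item $\cC_\Ric$ is invisible if and only if $J$ is empty, or $J=\{j\}$ and
$$\lambda_j+\lambda_m+s+w+m+1=j\ .$$
\end{enumerate}
\end{Theorem}
\proof
The complexification of $\cC(\h)$ is the sum of $\Sym^3E\otimes\Sym^2E^*$ and its conjugate, and $\cE$ vanishes on the conjugate. Let $L_{x\xi}$ denote the action of $x\otimes\xi\in E\otimes E^*=\h_\C$. An index $j$ in the second slot stands for the dual basis vector $e_j^*$. On the first summand, $\cE$ is described by the polynomial
$$
 p(x,\xi)\;=\;\cE(x^3\otimes\xi^2)\;=\;L_{x\xi}\,\sigma_x\,L_{x\xi}\ .
$$
Write $p=p_0+\xi(x)p_1+\xi(x)^2p_2$, where $p_0,p_1,p_2$ lie in the kernel of $\square=\sum\partial_{x_j}\partial_{\xi_j}$. These three polynomials describe $\cE$ on $\cC_W$, $\cC_\Ric$ and $\cC_\kappa$ respectively. We have
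$$
 \square p=(m+3)p_1+2(m+2)\xi(x)p_2\ ,\qquad\square^2p=2(m+1)(m+2)p_2\ .
$$
The Casimir operator $\sum L_{jl}L_{lj}$ acts on $V$ by $c_\lambda$. Commuting it with $\sigma_x$ gives $\sum\sigma_jL_{xj}=w\sigma_x$ and $\sum L_{xj}\sigma_j=(w+m)\sigma_x$. Also $\sum L_{jj}$ acts by $s$ on $V$ and by $s+1$ on $\tilde V$. Therefore
\begin{align*}
 \square p\;=\;&(s+w+m+1)\sigma_xL_{x\xi}+(s+w)L_{x\xi}\sigma_x\\
 &+\sum\nolimits_j\big(L_{xj}\sigma_xL_{j\xi}+L_{j\xi}\sigma_xL_{xj}\big)\ .
\end{align*}
Apply $\square$ once more. Each of the first two terms gives $(s+w)(s+w+m+1)\sigma_x$, and each of the two sums gives $(c_\lambda+w+w(w+m))\sigma_x$. This proves (1).

By equivariance, $p_1=0$ holds exactly if $\square p(e,e^*)$ is a constant multiple of $\sigma_e$. On the type $\nu$ of $V$ the operator $L_{ee^*}$ acts by $N=s-\sum\nu_j$, and the Casimir operator of $\fu(m-1)$ acts by $K_\nu=\sum\nu_j(\nu_j+m-2j)$. Moreover $\sum_j(L_{ej}L_{je^*}+L_{je^*}L_{ej})=c_\lambda-K_\nu+N^2$. On this type we obtain
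$$
 \square p(e,e^*)=\big(N^2-K_\nu+(2s+2w+m+2)N+c_\lambda+s+2w\big)\sigma_e\ .
$$
By Lemma \ref{gt}, $p_1=0$ exactly if the bracket is constant on the box $\mu_{j+1}\leq\nu_j\leq\lambda_j$. The sides of positive length of this box are indexed by $J$. Raising $\nu_j$ by one changes the bracket by
$$
 -2\,(N+\nu_j+s+w+m+1-j)\ .
$$
If $J$ contains $j$ and a second index $l$, this increment varies with $\nu_l$, so the bracket is not constant. If $J=\{j\}$, then $N+\nu_j=\lambda_j+\lambda_m$ on the whole box. If $J$ is empty, the box is a point. This proves (2).
\qed

\subsection{Other Laplace Type Operators}
The obstructions found above do not result from a poor choice of the zero order term of $\Delta$. Let $\kappa$ be the scalar curvature of $\bar\nabla$.

\begin{Theorem}[Arbitrary Potentials]\label{potential}
Let $\g$ act irreducibly on $T$, and let $D\neq0$. There exist endomorphism fields $F$ and $\tilde F$ with
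$$(\Delta+\tilde F)\,D\;=\;D\,(\Delta+F)$$
if and only if all visible components of $\bar\nabla R$ other than $\cC_\kappa$ vanish identically. In this case one can take $F=\tilde F$ to be a constant multiple of $\kappa$.
\end{Theorem}
\proof
The equation is equivalent to the two conditions $\tilde F\sigma_x=\sigma_xF$ for all $x$, and $\cE(\bar\nabla R)+\sum\sigma_j\nabla_jF=0$. We claim that the algebra $\mathcal A$ of pairs $(F,\tilde F)$ satisfying the first condition at a point is $\C$.

The algebra $\mathcal A$ acts faithfully on $V$ and on $\tilde V$, and $\g$ acts on it by derivations. Its radical is $\g$--invariant and maps $V$ into a proper submodule, so it is zero. Derivations annihilate the centre of a semisimple algebra, so the centre is $\C$ by Schur's lemma. Hence $\mathcal A=\End\,U$, and $V=U\otimes V'$ and $\tilde V=U\otimes\tilde V'$ as representations of $\g$.

Suppose that $\dim U>1$. Since $U$ is irreducible, some simple ideal $\s$ acts non--trivially on it. If $\s$ acted non--trivially on $V'$ as well, then $\End\,U$ and $\End\,V'$ would both contain $\s$. Then $\End\,V$ would contain a non--scalar invariant, which is impossible. The same applies to $\tilde V'$. So $\s$ acts through $\mathcal A$, and (\ref{equiv}) shows that $\sigma$ vanishes on $\s T=T$. This contradiction proves the claim.

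Thus $F=\tilde F$ is a function, and the second condition reads $\cE(\bar\nabla R)=-\sigma_{\mathrm{grad}\,F}$. If $\h=0$, there is nothing more to prove. Otherwise $\h$ is irreducible, because $\g$ preserves the splitting of Lemma \ref{split}. Only the component $\cC_\kappa$ is isomorphic to $T$, so all other visible components must vanish.

Conversely, if $\cC_\kappa$ occurs at all, then $\g=\h$ is $\so(n)$ or $\fu(m)$, and $\sigma$ is unique up to a factor. So this component contributes $\gamma\,\sigma_{\mathrm{grad}\,\kappa}$ with a constant $\gamma$, and we take $F=-\gamma\kappa$.
\qed

\section{Examples}
\subsection{Einstein Manifolds and Special Holonomy}
If the Ricci tensor is parallel, then $\bar\nabla R$ lies in the components $\cC_W$. Theorems \ref{criterion} and \ref{level} give the following.

\begin{Corollary}[Rigidity]
Let $M$ be an Einstein manifold which is not locally symmetric and has irreducible holonomy algebra $\g\neq\so(4)$. A non--zero generalized gradient between irreducible bundles commutes with $\Delta$ if and only if both bundles have level at most two. In the quaternion--K\"ahler case the level is taken with respect to $\fsp(m)$.
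\end{Corollary}

\noindent
The irreducible representations of level at most two are the following:
$$
\begin{array}{lll}
 \so(n),\ n\geq5 & \lambda_1+\lambda_2\leq2 & \text{forms, }\Sym^2_0T,\text{ spin $\tfrac12$ and $\tfrac32$}\\
 \su(m),\ \fu(m) & \lambda_1-\lambda_m\leq2 & \text{primitive forms, twisted by characters}\\
 \fsp(m) & \lambda_1\leq2 & \Lambda^{a,b}_0E\\
 \g_2 & & \text{dimensions }1,7,14,27\\
 \spin(7) & \lambda_1+\lambda_2\leq2 & \text{dimensions }1,7,8,21,27,35,48\ .
\end{array}
$$
For the Ricci--flat holonomies these are exactly the summands of the exterior algebra. So the commutation results of \cite{SW} for $\g_2$ and $\spin(7)$ extend to no further gradient. The same holds for six--dimensional nearly K\"ahler manifolds with $\bar\nabla R\neq0$.

On the bundle $\Sym^kH\otimes\Lambda^{a,b}_0E$ with $b\geq1$ over a quaternion--K\"ahler manifold, the two gradients left open in \cite[Proposition 4.2]{SW} raise $\lambda_1$ to $3$. Each of them commutes with $\Delta$ if and only if the manifold is locally symmetric.

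\subsection{Symmetric Tensors}
In the remaining examples $\bar\nabla$ is the Levi--Civita connection and $\g=\so(n)$ with $n\geq3$. Consider the divergence from $\Sym^k_0T$ to $\Sym^{k-1}_0T$, for $k\geq2$. Its adjoint has $\lambda=(k-1)\e_1$ and $\mu=k\e_1$. By Theorem \ref{generic} all Ricci components are visible, and for $n\geq4$ the component $\cC_W$ is visible exactly if $k\geq3$. So for $k=2$ the divergence commutes with the Lichnerowicz Laplacian if and only if the Ricci tensor is parallel. For $k\geq3$ it does so if and only if $M$ is locally symmetric.

\subsection{Spinors}
The Dirac operator sees only $\cC_\kappa$, in accordance with the formula $D^2=\Delta+\frac\kappa8$. The twistor operator is a stair of height $\frac12$. For $n\neq4$ it commutes with $\Delta$ if and only if $\delta R=0$. On positive spinors in dimension four the condition is $d\kappa=0$ and $\delta W_+=0$.

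The Rarita--Schwinger operator has $c_\lambda+w(w+n)=\frac18(2+7n-n^2)\neq0$. For $n\geq4$ it commutes with $\Delta$ if and only if the Ricci tensor is parallel, which gives a converse to the results of \cite{homma} and \cite{SW}. For $n=3$ the component $\cC_\Cot$ is invisible, and the condition is $(\nabla_x\Ric)(x,x)=0$.

\subsection{Differential and Codifferential}
Every element of $\cC(\so(n))$ is the value of $\nabla R$ at a point for some metric. A gradient commuting with $\Delta$ on all Riemannian manifolds of dimension $n$ must therefore satisfy (1), (2) and (3) of Theorem \ref{generic}. Conditions (2) and (3) leave the stairs of height $0$, the Dirac operator and $\lambda=\mu=(1,\dots,1)$. Condition (1) excludes the Dirac operator. So the components of $d$ and $d^*$, including $*d$ on $m$--forms in dimension $2m+1$, are the only such gradients.

\begin{thebibliography}{99}
{\footnotesize
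\bibitem{AF} {\sc I.~Agricola \& Th.~Friedrich}, {\sl A note on flat metric connections with antisymmetric torsion}, Differential Geom.~Appl. {\bf 28} (2010), 480--487.
\bibitem{alek} {\sc D.~Alekseevskii}, {\sl Riemannian spaces with exceptional holonomy groups}, Funct.~Anal.~Appl. {\bf 2} (1968), 97--105.
\bibitem{beauville} {\sc A.~Beauville}, {\sl Conformal blocks, fusion rules and the Verlinde formula}, Israel Math.~Conf.~Proc. {\bf 9} (1996), 75--96.
\bibitem{berger} {\sc M.~Berger}, {\sl Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull.~Soc.~Math.~France {\bf 83} (1955), 279--330.
\bibitem{branson} {\sc T.~Branson}, {\sl Stein--Weiss operators and ellipticity}, J.~Funct.~Anal. {\bf 151} (1997), 334--383.
\bibitem{galaev} {\sc A.~Galaev}, {\sl Decomposition of the covariant derivative of the curvature tensor of a pseudo--K\"ahlerian manifold}, Ann.~Global Anal.~Geom. {\bf 51} (2017), 245--265.
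\bibitem{gauduchon} {\sc P.~Gauduchon}, {\sl Structures de Weyl et th\'eor\`emes d'annulation sur une vari\'et\'e conforme autoduale}, Ann.~Scuola Norm.~Sup.~Pisa Cl.~Sci. {\bf 18} (1991), 563--629.
\bibitem{GW} {\sc D.~Gepner \& E.~Witten}, {\sl String theory on group manifolds}, Nuclear Phys.~B {\bf 278} (1986), 493--549.
\bibitem{homma} {\sc Y.~Homma}, {\sl Twisted Dirac operators and generalized gradients}, Ann.~Global Anal.~Geom. {\bf 50} (2016), 101--127.
\bibitem{HS} {\sc Y.~Homma \& U.~Semmelmann}, {\sl Eigenvalue estimates and stability of positive quaternion--K\"ahler manifolds}, arXiv:2604.01333 (2026).
\bibitem{ivanov} {\sc S.~Ivanov}, {\sl Geometry of quaternionic K\"ahler connections with torsion}, J.~Geom.~Phys. {\bf 41} (2002), 235--257.
\bibitem{lich} {\sc A.~Lichnerowicz}, {\sl Propagateurs et commutateurs en relativit\'e g\'en\'erale}, Inst.~Hautes \'Etudes Sci.~Publ.~Math. {\bf 10} (1961).
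\bibitem{salamon} {\sc S.~Salamon}, {\sl Riemannian geometry and holonomy groups}, Pitman Research Notes in Mathematics {\bf 201}, Longman, Harlow (1989).
\bibitem{SW} {\sc U.~Semmelmann \& G.~Weingart}, {\sl The standard Laplace operator}, Manuscripta Math. {\bf 158} (2019), 273--293; arXiv:1708.04775.
\bibitem{strichartz} {\sc R.~Strichartz}, {\sl Linear algebra of curvature tensors and their covariant derivatives}, Canad.~J.~Math. {\bf 40} (1988), 1105--1143.
\bibitem{VK} {\sc N.~Vilenkin \& A.~Klimyk}, {\sl Representation of Lie groups and special functions}, Vol.~3, Kluwer, Dordrecht (1992).
}
\end{thebibliography}
\end{document}
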